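\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[headings]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\BK}{\mathbb{K}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CHbm}{\mathcal{H}^{\mathrm{BM}}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rev}{\operatorname{rev}}
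\newcommand{\cut}{\operatorname{cut}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Ser}{\mathrm{Ser}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{A short route from configuration spaces to quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bigelow and Martel showed that the negative half of a quantum group is the image of the twisted homology of colored configuration spaces of a disk in their Borel--Moore homology. We give a short, self-contained proof. The two homologies are computed by homotopy and excision. The kernel of the map between them is then found by erasing points at the two ends of a line. The proof uses no Poincar\'e duality, no Lusztig form and no representation theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quantum groups}

The quantum group of Drinfel'd and Jimbo deforms the enveloping algebra of a semisimple Lie algebra $\fg$. It is usually given by generators and relations. Bigelow and Martel \cite{BM} recover its negative half from the topology of colored points moving in a disk, and this note gives a simpler proof of their theorem.

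The following data are fixed throughout. Let $\Pi=\{\alpha_1,\dots,\alpha_l\}$ be the simple roots of $\fg$ and $(a_{ij})$ its Cartan matrix. Choose positive integers $d_i$ such that $(\alpha_i,\alpha_j):=d_ia_{ij}$ is symmetric. This form is positive definite. As in \cite{BM}, the quantum parameter is a square root $v=q^{1/2}$ of the variable $q$ of the local system. We put
\[
\CR=\BZ[v^{\pm1}],\qquad \BK=\mathbb{Q}(v),\qquad v_i=v^{d_i},\qquad q_i=v_i^2,
\]
\[
[k]_i=\frac{v_i^k-v_i^{-k}}{v_i-v_i^{-1}},\qquad (k)_i=1+q_i+\dots+q_i^{k-1}=v_i^{k-1}[k]_i,
\]
and form factorials and binomials in the usual way. The \emph{negative half} $U=U_v\fg^{<0}$ is the quotient of the free $\BK$-algebra on $F_1,\dots,F_l$ by the \emph{quantum Serre elements}
\begin{equation}\label{E:Serre}
\Ser_{ij}=\sum_{p=0}^{k}(-1)^p\qbin{k}{p}_iF_i^{k-p}F_jF_i^p,\qquad i\ne j,\quad k=1-a_{ij}.
\end{equation}
By the triangular decomposition \cite[Theorem~4.21]{Jan}, it is also the subalgebra of $U_v\fg$ generated by the $F_i$. Lusztig's \emph{integral version} $U_\CR\subset U$ is the $\CR$-subalgebra generated by the divided powers $F_i^{(k)}=F_i^k/[k]_i!$.

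The link between such algebras and local systems on configuration spaces goes back to Schechtman and Varchenko \cite{SV}, and was developed in \cite{BFS}. Rosso \cite{Ros} and Green \cite{Gre} embedded $U$ in a quantum shuffle algebra. Ellenberg, Tran and Westerland \cite{ETW} found shuffle algebras in the Fox--Neuwirth cells of configuration spaces. Kapranov and Schechtman \cite{KS} matched the free algebra, the shuffle algebra and the image of one in the other with the three standard extensions of a local system to a perverse sheaf. The shuffle description used below is thus known in other settings.

The proof in \cite{BM} computes standard homology by Poincar\'e duality and obtains the Serre relations from a calculus of diagrams. It then builds a coproduct in order to recognize an intersection pairing as Lusztig's bilinear form. Both this route and the shuffle route need a further fact, namely that the Serre relations generate \emph{all} relations in the image. This is the quantum Gabber--Kac theorem, which is proved in \cite[Theorem~33.1.3]{Lus} by means of integrable modules and specialization at $v=1$. We do not quote it: the step is proved directly in Section~\ref{S:kernel}.

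\subsection{Content of the paper}

Section~\ref{BS:homology} attaches to each $c\in\BN[\Pi]$ a configuration space with a local system, a standard homology module $\CH_c$ and a Borel--Moore homology module $\CHbm_c$. We find a basis of each. In Section~\ref{BS:algebra}, stacking disks turns $\CH=\bigoplus_c\CH_c$ and $\CHbm=\bigoplus_c\CHbm_c$ into algebras, and the canonical map $\iota:\CH\to\CHbm$ into a homomorphism. Its image is denoted $\overline{\CH}$.

The next two statements are Theorems~1.1 and~1.2 of \cite{BM}, with injectivity added to the first. The class $\CF_i^{(k)}$ is a normalization of the class of $k$ points of color $\alpha_i$ on a horizontal segment. The class $\CF^{[i]}$ is the standard homology class of one such point.

\begin{theorem}[Corollaries~\ref{C:divided}, \ref{C:Serre} and~\ref{C:integral}]\label{T:A}
The classes $\CF_i^{(k)}\in\CHbm$ satisfy the divided power and quantum Serre relations. The assignment $F_i^{(k)}\mapsto\CF_i^{(k)}$ defines an injective homomorphism of $\CR$-algebras $U_\CR\to\CHbm$.
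\end{theorem}

\begin{theorem}[Proposition~\ref{P:product} and Theorem~\ref{T:main}]\label{T:B}
The algebra $\CH$ is the free $\CR$-algebra on $\CF^{[1]},\dots,\CF^{[l]}$. The assignment $F_i\mapsto\iota(\CF^{[i]})$ defines an isomorphism $U\simeq\BK\otimes_\CR\overline{\CH}$.
\end{theorem}

The key step is the following. A missing relation of least weight is killed by the operators that erase a point at either end of a line. This forces its degree $c$ to satisfy $(\alpha_i,c)\le0$ for all $i$. Then $(c,c)\le0$, which is impossible.

The plan of constraining the degree of a minimal relation is that of Gabber and Kac \cite{GK}. The erasing operators are the skew derivations of \cite[1.2.13]{Lus}, in the form used in \cite[Section~2]{Lec}. The decomposition in Lemma~\ref{L:nilpotent} comes from \cite[38.1]{Lus}, and formula \eqref{E:string} is a standard tool for Nichols algebras, for which see \cite{HS}. The vertical squeeze in Proposition~\ref{P:BM} is Bigelow's \cite[Lemma~3.1]{Big}. We prove all of these in the form needed. The only results we assume are homotopy invariance, excision and cross products for homology with local coefficients, and Gauss's binomial formula.

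Appendix~\ref{A:KM}, which is not needed for semisimple $\fg$, extends both theorems to symmetrizable Kac--Moody algebras. We do not treat the braid automorphisms of \cite{BM}, nor the modules built there from punctured disks.

\section{Colored configurations and their twisted homology}\label{BS:homology}

\subsection{Configuration spaces}

Our disk is the square $D=[-1,1]^2$. The coordinates $x$ and $y$ of a point are its \emph{abscissa} and its \emph{height}. A \emph{coloring} is an element $c=\sum c_i\alpha_i\in\BN[\Pi]$, and its \emph{weight} is $m=m_c=\sum c_i$. Let $\CP_c$ be the set of words $\br=(r_1,\dots,r_m)$ with $\alpha_{r_1}+\dots+\alpha_{r_m}=c$.

\begin{defn}
The space $X=\Conf_c$ consists of the $m$-element subsets of $D$ in which $c_i$ points carry the color $\alpha_i$, for each $i$. The color of a point $z$ is written $\alpha_z$. The subspace $S\subset X$ consists of the configurations having a point on a vertical side of $D$.
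\end{defn}

Let $N^x$ and $N^y$ be the open sets of configurations with pairwise distinct abscissae and pairwise distinct heights, respectively. We order the points from left to right on $N^x$ and from top to bottom on $N^y$. In either case the colors spell a word, and there is one convex component for each word. Explicitly,
\begin{equation}\label{E:charts}
N^x\cong\bigsqcup_{\br\in\CP_c}\Delta\times[-1,1]^m\cong N^y,\qquad \Delta=\{-1\le t_1<\dots<t_m\le1\}.
\end{equation}
For $N^x$ the two factors record abscissae and heights. For $N^y$ they record negated heights and abscissae.

\subsection{The local system}

For $z\neq z'$, let $\theta(z,z')\in\BR/\BZ$ be the counterclockwise angle from the vertical to the line $zz'$, divided by $\pi$. The \emph{writhe} of $\bz\in X$ is
\[
W(\bz)=\sum_{\{z,z'\}\subset\bz}(\alpha_z,\alpha_{z'})\,\theta(z,z')\in\BR/\BZ.
\]

\begin{defn}
The fiber of the local system $\CL$ at $\bz$ is the $\CR$-module generated by symbols $[o,t]$, where $o$ is an ordering of $\bz$ and $t\in\BR$ is a lift of $W(\bz)$, subject to
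\[
[\sigma o,t+n]=\sgn(\sigma)\,v^n\,[o,t]\qquad(\sigma\in\mathfrak{S}_m,\ n\in\BZ).
\]
It is free of rank one. Parallel transport continues $o$ and $t$ along paths.
\end{defn}

For a non-vertical line let $\theta^x\in(-1,0)$ be the lift of $\theta$. For a non-horizontal line let $\theta^y\in(-\frac12,\frac12)$ be the lift of $\theta$. With the orderings chosen above, these lifts give trivializing sections $s^x$ of $\CL$ on $N^x$ and $s^y$ of $\CL$ on $N^y$. When both lifts are defined,
\begin{equation}\label{E:angles}
\theta^y(z,z')-\theta^x(z,z')=
\begin{cases}1&\text{if the higher of the two points is on the left,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{rmk}
Along a loop, each positive half twist contributes $-q_i$ if both points have color $\alpha_i$, and $q^{(\alpha_i,\alpha_j)/2}$ if they have different colors $\alpha_i,\alpha_j$. So $\CL$ is the local system of \cite[Section~2.2]{BM}. Our chains will be parametrized by abscissae, and one ordering $o$ will give both their orientation and their coefficient $[o,t]$. Reordering changes both by the same sign. One may therefore list the points color by color, so that only permutations within a color produce signs, as in \cite{BM}.
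\end{rmk}

\subsection{Twisted homology: definitions and bases}

Give $D$ the maximum metric. Let $A_\ve\subset X$ be the set of configurations having two points at distance less than $\ve$. The sets $X\setminus A_\ve$ are compact, and every compact subset of $X$ lies in one of them. All homology groups of subspaces of $X$ have coefficients in $\CL$.

\begin{defn}
The standard and Borel--Moore homology modules are
\[
\CH_c=H_m(X,S),\qquad \CHbm_c=\varprojlim_{\ve\to0}H_m(X,S\cup A_\ve).
\]
The map $\iota:\CH_c\to\CHbm_c$ is induced by the inclusions of pairs.
\end{defn}

For $c=0$ both modules are $\CR$, with basis the empty configuration. In the rest of this section $m\geq1$.

For $\br\in\CP_c$, take $m$ horizontal segments crossing $D$. Let one point run along each, with colors $\alpha_{r_1},\dots,\alpha_{r_m}$ from top to bottom. This is a cube $\{t\}\times[-1,1]^m\subset N^y$ with boundary in $S$. With coefficient $s^y$ it defines a class $\CF^{[\br]}\in\CH_c$, which does not depend on $t\in\Delta$.

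\begin{prop}[Standard homology]\label{P:standard}
The module $\CH_c$ is free, with basis $\{\CF^{[\br]}:\br\in\CP_c\}$.
\end{prop}
\begin{proof}
Let $Z$ be the closed set of configurations contained in the line $x=0$. Outside $Z$, the largest absolute value $M$ of an abscissa is positive. Multiplying all abscissae by $1-\tau+\tau/M$, for $0\le\tau\le1$, is a deformation retraction of $X\setminus Z$ onto $S$. Also $Z\subset N^y$. By excision and \eqref{E:charts},
\[
H_m(X,S)\simeq H_m(X,X\setminus Z)\simeq H_m(N^y,N^y\setminus Z)
\simeq\bigoplus_{\br\in\CP_c}H_m\big([-1,1]^m,[-1,1]^m\setminus\{0\};\CR\big).
\]
The cube $\CF^{[\br]}$ is the generator of the summand indexed by $\br$.
\end{proof}

We turn to Borel--Moore homology. Let $\xi\in\Delta$ be the point with $\xi_a=a/(m+1)$, and let $V\subset N^x$ be the compact set of configurations whose abscissae are $\xi_1,\dots,\xi_m$. Excision, \eqref{E:charts} and the section $s^x$ give
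\begin{equation}\label{E:local}
H_m(X,X\setminus V)\simeq\bigoplus_{\br\in\CP_c}H_m(\Delta,\Delta\setminus\{\xi\};\CR)=\bigoplus_{\br\in\CP_c}\CR.
\end{equation}
Let $0<\ve<1/(m+1)$, so that $S\cup A_\ve$ misses $V$. The \emph{gaps} of $t\in\Delta$ are the numbers $t_{a+1}-t_a$. The points of $\Delta$ with all gaps at least $\ve/2$ form a closed simplex $\Sigma$, which has $\xi$ in its interior.

Consider $\Sigma\times\{0\}$ in the component $\br$ of $N^x$, with coefficient $s^x$. It is a cycle relative to $S\cup A_\ve$, in which points colored by $\br$ slide in order along one horizontal segment. Following \cite{BM}, we call it a \emph{necklace} and its points \emph{pearls}. Its image in \eqref{E:local} is the basis vector indexed by $\br$.

\begin{prop}[Borel--Moore homology]\label{P:BM}
The map $H_m(X,S\cup A_\ve)\to H_m(X,X\setminus V)$ is an isomorphism. Hence the necklaces define a basis $\{\CF_\br:\br\in\CP_c\}$ of $\CHbm_c$, and the coordinates of any class are given by its image in \eqref{E:local}.
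\end{prop}
\begin{proof}
Let $B_\ve\supset A_\ve$ be the open set of configurations in which two abscissae differ by less than $\ve$. Multiply all heights by a factor decreasing from $1$ to $\ve/3$. This homotopy preserves $S$, $A_\ve$ and $B_\ve$, and at the end it sends $B_\ve$ into $A_\ve$. So we may replace $A_\ve$ by $B_\ve$. Excising the closed set $X\setminus N^x\subset B_\ve$ then gives
\[
H_m(X,S\cup A_\ve)\simeq\bigoplus_{\br\in\CP_c}H_m(\Delta,\Delta\setminus C;\CR),
\]
where $C\subset\Delta$ is defined by $t_1>-1$, $t_m<1$ and all gaps being at least $\ve$. The set $C$ is convex, contains $\xi$ and misses $\partial\Sigma$. So radial projection from $\xi$ deformation retracts both $\Delta\setminus C$ and $\Delta\setminus\{\xi\}$ onto $\partial\Sigma$. This proves the first claim. The others follow because \eqref{E:local} does not depend on $\ve$.
\end{proof}

\section{The homological algebras}\label{BS:algebra}

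We first compute the products on $\CH$ and $\CHbm$, which is the last topological step. We then show that the Serre elements lie in the kernel of $\iota$, and finally that they generate it over $\BK$.

\subsection{Stacking product}

Given $\bz\in\Conf_c$ and $\bz'\in\Conf_{c'}$, squeeze $\bz$ vertically into the top third of $D$ and $\bz'$ into the bottom third, and take the union. Coefficients are transported along the two squeezes and then multiplied by the rule
\begin{equation}\label{E:coefficients}
[o,t]\otimes[o',t']\longmapsto\Big[oo',\ t+t'+\sum_{z\in\bz,\ z'\in\bz'}(\alpha_z,\alpha_{z'})\,\theta^y(z,z')\Big],
\end{equation}
where $oo'$ is the concatenated ordering. Squeezing preserves $S$ and $A_\ve$, as well as the sections $s^x$ and $s^y$. The cross product followed by this map therefore defines products on $\CH$ and $\CHbm$, and $\iota$ respects them.

A \emph{shuffle} $\sigma$ of two words $\br,\br'$ is a way of interleaving their letters while keeping the order within each word. Let $\sigma(\br,\br')$ be the resulting word. Let $e(\sigma)$ be the sum of $(\alpha_{r_a},\alpha_{r'_b})$ over the pairs $(a,b)$ for which $r_a$ is placed to the left of $r'_b$.

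\begin{prop}[Products]\label{P:product}
For all words $\br,\br'$,
\begin{equation}\label{E:shuffle}
\CF^{[\br]}\,\CF^{[\br']}=\CF^{[\br\br']},\qquad
\CF_\br\,\CF_{\br'}=\sum_{\sigma}v^{e(\sigma)}\,\CF_{\sigma(\br,\br')},
\end{equation}
where $\sigma$ runs over the shuffles. Thus $\CH$ is the free $\CR$-algebra on the classes $\CF^{[i]}$, and $\CHbm$ is a quantum shuffle algebra.
\end{prop}
\begin{proof}
Two stacked cubes form a cube, and \eqref{E:coefficients} sends $s^y\otimes s^y$ to $s^y$. This gives the first formula.

For the second, apply Proposition~\ref{P:BM} to the coloring $c+c'$, with $\ve$ small. Two stacked necklaces meet $V$ once for each way of sharing the abscissae $\xi_a$ between them, that is, once for each shuffle $\sigma$. This point lies in the component $\sigma(\br,\br')$ of $N^x$. Near it, the map from the product of the two simplices to $\Delta$ only sorts the coordinates, so its local degree is $\sgn(\sigma)$. By \eqref{E:angles} and \eqref{E:coefficients}, the coefficient of the chain at this point is $\sgn(\sigma)v^{e(\sigma)}s^x$. The two signs cancel.

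Both products in \eqref{E:shuffle} are associative, with the empty word as unit. Freeness follows from Proposition~\ref{P:standard}.
\end{proof}

Write $\CF_i=\CF_{(i)}$, so that $\CF_i=\iota(\CF^{[i]})$. As in \cite{BM}, put $\CF_i^{(k)}=v_i^{-k(k-1)/2}\CF_{(i,\dots,i)}$, with $k$ pearls.

\begin{coro}[Divided powers]\label{C:divided}
We have $\CF_i^k=[k]_i!\,\CF_i^{(k)}$.
\end{coro}
\begin{proof}
By \eqref{E:shuffle}, $\CF_i$ times the necklace with $k-1$ pearls of color $\alpha_i$ is $(k)_i=v_i^{k-1}[k]_i$ times the necklace with $k$ such pearls. Use induction on $k$.
\end{proof}

\subsection{Erasing a pearl}

Put $T=\BK\otimes\CH$ and $\Sh=\BK\otimes\CHbm$. We identify $T$ with the free algebra on the $F_i=\CF^{[i]}$, so that $U$ is a quotient of $T$. These algebras are graded by colorings, and $|u|$ denotes the degree of a homogeneous element $u$.

Define $\partial_i:\Sh\to\Sh$ as follows. It erases the rightmost pearl of a necklace if that pearl has color $\alpha_i$, and it gives $0$ otherwise. Define $\partial'_i$ in the same way with the leftmost pearl. In a shuffle, an end pearl comes from one factor or the other, so \eqref{E:shuffle} gives
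\begin{equation}\label{E:Leibniz}
\partial_i(uw)=\partial_i(u)\,w+v^{(\alpha_i,|u|)}u\,\partial_i(w),\qquad
\partial'_i(uw)=v^{(\alpha_i,|w|)}\partial'_i(u)\,w+u\,\partial'_i(w).
\end{equation}
Since $T$ is free, the same rules and the values $\partial_iF_j=\partial'_iF_j=\delta_{ij}$ define operators on $T$. The map $\iota$ commutes with them. The anti-automorphism $\rev$ of $T$ that fixes each $F_j$ exchanges $\partial_i$ and $\partial'_i$.

We also use the twisted commutator
\[
\ad_iu=F_iu-v^{(\alpha_i,|u|)}uF_i.
\]

\begin{lemma}[Commutation rules]\label{L:rules}
For homogeneous $u,w\in T$,
\begin{align}
\ad_i(uw)&=(\ad_iu)\,w+v^{(\alpha_i,|u|)}u\,(\ad_iw),\label{E:ad}\\
\partial_j\ad_iu&=v^{(\alpha_i,\alpha_j)}\ad_i\partial_ju+\delta_{ij}\big(1-q^{(\alpha_i,|u|)}\big)u,\label{E:right}\\
\partial'_i\ad_iu&=F_i\,\partial'_iu-q_i\,v^{(\alpha_i,|u|)}(\partial'_iu)\,F_i.\label{E:left}
\end{align}
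If $\partial_iu=0$, then for $k\ge1$,
\begin{equation}\label{E:string}
\partial_i\ad_i^ku=(k)_i\,\big(1-q^{(\alpha_i,|u|)+(k-1)d_i}\big)\ad_i^{k-1}u.
\end{equation}
The same holds in any graded quotient algebra of $T$ to which the $\partial_j$ and $\partial'_j$ descend.
\end{lemma}
\begin{proof}
The first three formulas follow by expanding the definition of $\ad_i$ and applying \eqref{E:Leibniz}. For the last, put $b=q^{(\alpha_i,|u|)}$. Applying \eqref{E:right} $k$ times shows that $\partial_i\ad_i^ku$ is $\ad_i^{k-1}u$ multiplied by
\[
\sum_{p=0}^{k-1}q_i^{k-1-p}\big(1-b\,q_i^{2p}\big)=(k)_i\,\big(1-b\,q_i^{k-1}\big).\qedhere
\]
\end{proof}

\subsection{The Serre relations}

Let $i\ne j$ and $k=1-a_{ij}$. Let $L$ and $R$ be left and right multiplication by $F_i$. These operators commute, and Gauss's binomial formula gives
\begin{equation}\label{E:Gauss}
\ad_i^kF_j=\prod_{p=0}^{k-1}\big(L-v_i^{1-k+2p}R\big)F_j=\Ser_{ij}.
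\end{equation}

\begin{prop}\label{P:Serre}
In $T$, every $\partial_h$ and every $\partial'_h$ kills $\Ser_{ij}$. Moreover $\iota(\Ser_{ij})=0$.
\end{prop}
\begin{proof}
For $h=i$, apply \eqref{E:string} to $u=F_j$. The exponent of $q$ is $d_i(a_{ij}+k-1)=0$, so the right side vanishes. For $h\ne i$, rule \eqref{E:right} shows that $\partial_h\ad_i^kF_j$ is a multiple of $\ad_i^k(\partial_hF_j)$. This is zero because $\partial_hF_j$ is a scalar and $\ad_i1=0$. The claim for $\partial'_h$ follows since $\rev(\Ser_{ij})=\pm\Ser_{ij}$.

Finally, $\iota(\Ser_{ij})$ is a combination of nonempty necklaces that is killed by every $\partial_h$. Such a combination is zero.
\end{proof}

\begin{coro}[Quantum Serre relations]\label{C:Serre}
In $\CHbm$ we have $\sum_{p=0}^k(-1)^p\CF_i^{(k-p)}\CF_j\,\CF_i^{(p)}=0$.
\end{coro}
\begin{proof}
By Corollary~\ref{C:divided}, $[k]_i!$ times this sum is $\iota(\Ser_{ij})$. The module $\CHbm$ is free, so it has no torsion.
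\end{proof}

By Proposition~\ref{P:Serre} and \eqref{E:Leibniz}, the operators $\partial_h$ and $\partial'_h$ descend to $U$. The map $\iota$ induces a graded homomorphism
\[
\bar\iota:U\longrightarrow\Sh
\]
that commutes with them and has image $\BK\otimes\overline{\CH}$.

\subsection{The image of standard homology in Borel--Moore homology}\label{S:kernel}

It remains to prove that $\bar\iota$ is injective. The Serre relations enter through the next lemma.

\begin{lemma}\label{L:nilpotent}
If $u\in U$ and $\partial'_iu=0$, then $\ad_i^ku=0$ for some $k$.
\end{lemma}
\begin{proof}
Let $U[i]$ be the graded subspace of elements of $U$ killed by $\partial'_i$ and by some power of $\ad_i$. It is a subalgebra by \eqref{E:Leibniz} and \eqref{E:ad}. It is stable under $\ad_i$ by \eqref{E:left}. It contains $F_j$ for $j\ne i$ by \eqref{E:Gauss}.

Since $F_iw=\ad_iw+v^{(\alpha_i,|w|)}wF_i$, the subspace $\sum_{p\ge0}U[i]F_i^p$ is stable under left multiplication by all the generators. It contains $1$, so it is all of $U$.

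Write $u=\sum_{p=0}^nu_pF_i^p$ with $u_p\in U[i]$ and $n$ minimal. By \eqref{E:Leibniz} we have $\partial'_i(u_pF_i^p)=(p)_i\,u_pF_i^{p-1}$. If $n\ge1$, then $0=(\partial'_i)^nu=(n)_i!\,u_n$, which contradicts minimality. So $u=u_0\in U[i]$.
\end{proof}

\begin{theorem}\label{T:main}
The map $\bar\iota$ is injective. Hence $U\simeq\BK\otimes\overline{\CH}$.
\end{theorem}
\begin{proof}
Suppose not, and choose a nonzero homogeneous $u\in\ker\bar\iota$ of least weight. Its degree $c=\sum c_i\alpha_i$ is nonzero, since $\bar\iota(1)=1$.

Fix $i$. The elements $\partial_iu$ and $\partial'_iu$ lie in the kernel and have smaller weight, so both vanish. By Lemma~\ref{L:nilpotent} there is a least $k\ge1$ with $\ad_i^ku=0$. Then \eqref{E:string} reads
\[
0=(k)_i\,\big(1-q^{(\alpha_i,c)+(k-1)d_i}\big)\ad_i^{k-1}u,\qquad\text{with }\ad_i^{k-1}u\ne0.
\]
As $q$ is an indeterminate, $(\alpha_i,c)=-(k-1)d_i\le0$. This holds for every $i$, so
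\[
(c,c)=\sum_ic_i\,(\alpha_i,c)\le0.
\]
This contradicts positive definiteness.
\end{proof}

\begin{coro}[Integral version]\label{C:integral}
The map $\bar\iota$ restricts to an injective homomorphism $U_\CR\to\CHbm$ that sends $F_i^{(k)}$ to $\CF_i^{(k)}$.
\end{coro}
\begin{proof}
Being free, $\CHbm$ is an $\CR$-subalgebra of $\Sh$. By Corollary~\ref{C:divided} it contains $\bar\iota(F_i^{(k)})=\CF_i^{(k)}$, and the $F_i^{(k)}$ generate $U_\CR$. Injectivity is Theorem~\ref{T:main}.
\end{proof}

This completes the proofs of Theorems~\ref{T:A} and~\ref{T:B}.

\appendix

\section{Symmetrizable Cartan matrices}\label{A:KM}

Positive definiteness was used only in the last sentence of the proof of Theorem~\ref{T:main}. It can be replaced by the fact that a minimal relation is fixed by the square of the antipode, which is the full twist. This plays the part of the Casimir operator in \cite{GK}. For the role of the full twist in Nichols algebras, see Fang \cite{Fan}.

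\begin{prop}
Theorems~\ref{T:A} and~\ref{T:B} hold for every symmetrizable generalized Cartan matrix.
\end{prop}
\begin{proof}
Let $u$ and $c$ be as in the proof of Theorem~\ref{T:main}. It suffices to show that $(c,c)>0$.

Give $T\otimes T$ and $\Sh\otimes\Sh$ the product
\[
(u_1\otimes u_2)(w_1\otimes w_2)=v^{(|u_2|,|w_1|)}u_1w_1\otimes u_2w_2.
\]
Let $\rho:T\to T\otimes T$ be the homomorphism with $\rho(F_i)=F_i\otimes1+1\otimes F_i$. Define $\cut(\CF_\br)=\sum_{\br=\br'\br''}\CF_{\br''}\otimes\CF_{\br'}$. Cutting a shuffle of two words amounts to cutting each word, then shuffling the two left parts and the two right parts. The pairs separated by the cut contribute to $e(\sigma)$ the inner product of the degrees of the left part of the first word and the right part of the second. So $\cut$ is a homomorphism, and $\cut\circ\,\iota=(\iota\otimes\iota)\circ\rho$.

Lift $u$ to $\tilde u\in T$ of degree $c$. Then $(\iota\otimes\iota)\rho(\tilde u)=0$. Since $\bar\iota$ is injective in weights below $m_c$, the image of $\rho(\tilde u)$ in $U\otimes U$ is $u\otimes1+1\otimes u$.

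For a coloring $b=\sum b_i\alpha_i$, put $n(b)=\frac12\big((b,b)-\sum b_i(\alpha_i,\alpha_i)\big)$. On elements of degree $b$ define $\psi=(-1)^{m_b}v^{n(b)}\rev$. This map descends to $U$, and it satisfies $\psi(wF_i)=-v^{(|w|,\alpha_i)}F_i\psi(w)$. Let $\phi:T\to T$ be $(\psi\otimes\mathrm{id})\circ\rho$ followed by multiplication. Then
\[
\phi(1)=1,\qquad \phi(wF_i)=\phi(w)F_i-v^{(|w|,\alpha_i)}F_i\,\phi(w).
\]
By induction, $\phi$ vanishes in positive weight. Applied to $\tilde u$, this gives $\psi(u)=-u$ in $U$. Hence $u=\psi^2(u)=v^{2n(c)}u$, so $n(c)=0$. That is, $(c,c)=\sum c_i(\alpha_i,\alpha_i)>0$.
\end{proof}

\begin{thebibliography}{ETW}

\bibitem[BFS]{BFS} R.~Bezrukavnikov, M.~Finkelberg and V.~Schechtman, \emph{Factorizable sheaves and quantum groups}, Lecture Notes in Math. 1691, Springer, 1998.

\bibitem[Big]{Big} S.~Bigelow, \emph{Homological representations of the Iwahori--Hecke algebra}, Geom. Topol. Monogr. 7 (2004), 493--507.

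\bibitem[BM]{BM} S.~Bigelow and J.~Martel, \emph{Quantum groups from homologies of configuration spaces}, arXiv:2405.06982.

\bibitem[ETW]{ETW} J.~S.~Ellenberg, T.~Tran and C.~Westerland, \emph{Fox--Neuwirth--Fuks cells, quantum shuffle algebras, and Malle's conjecture for function fields}, arXiv:1701.04541.

\bibitem[Fan]{Fan} X.~Fang, \emph{On defining ideals and differential algebras of Nichols algebras}, arXiv:1104.0973.

\bibitem[GK]{GK} O.~Gabber and V.~G.~Kac, \emph{On defining relations of certain infinite-dimensional Lie algebras}, Bull. Amer. Math. Soc. (N.S.) 5 (1981), 185--189.

\bibitem[Gre]{Gre} J.~A.~Green, \emph{Quantum groups, Hall algebras and quantized shuffles}, in: Finite reductive groups (Luminy, 1994), Progr. Math. 141, Birkh\"auser, 1997, 273--290.

\bibitem[HS]{HS} I.~Heckenberger and H.-J.~Schneider, \emph{Hopf algebras and root systems}, Math. Surveys Monogr. 247, Amer. Math. Soc., 2020.

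\bibitem[Jan]{Jan} J.~C.~Jantzen, \emph{Lectures on quantum groups}, Grad. Stud. Math. 6, Amer. Math. Soc., 1996.

\bibitem[KS]{KS} M.~Kapranov and V.~Schechtman, \emph{Shuffle algebras and perverse sheaves}, arXiv:1904.09325.

\bibitem[Lec]{Lec} B.~Leclerc, \emph{Dual canonical bases, quantum shuffles and $q$-characters}, Math. Z. 246 (2004), 691--732.

\bibitem[Lus]{Lus} G.~Lusztig, \emph{Introduction to quantum groups}, Progr. Math. 110, Birkh\"auser, 1993.

\bibitem[Ros]{Ros} M.~Rosso, \emph{Quantum groups and quantum shuffles}, Invent. Math. 133 (1998), 399--416.

\bibitem[SV]{SV} V.~Schechtman and A.~Varchenko, \emph{Quantum groups and homology of local systems}, in: Algebraic geometry and analytic geometry (Tokyo, 1990), Springer, 1991, 182--197.

\end{thebibliography}

\end{document}
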